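\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HVS}{\textsc{$H$-Free-VS}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}

\title{On the Complexity of Excluding an Induced Subgraph\\ via Vertex Splitting: A Complete Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To split a vertex is to replace it by two nonadjacent vertices whose neighborhoods together make up the original one.
For a fixed graph $H$, the problem \textsc{$H$-Free Vertex Splitting} asks whether $k$ splits suffice to rid a given $n$-vertex graph of all induced copies of $H$.
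It is known to be \NP-complete if $H$ is biconnected (Firbas and Sorge) or a path on at least three vertices (Firbas et al.; Jana, Roy, and Sandeep).
We determine its complexity for every $H$: The problem is polynomial-time solvable if $H$ has maximum degree at most one, and \NP-complete otherwise.
In all hard cases, we also exclude $2^{o(n+k)}$-time algorithms under the Exponential Time Hypothesis, and polynomial-time approximation schemes unless $\mathsf P=\NP$.
The main idea is to assemble the gadgets of the reduction in the complement graph, where forbidden subgraphs of low connectivity are usually well connected.
\end{abstract}

\section{Introduction}

A \emph{vertex split} deletes a vertex $v$ and inserts two nonadjacent vertices $v_1,v_2$ such that $N(v_1)\cup N(v_2)=N(v)$.
The operation lets one object appear in several places, which is useful for drawing nonplanar graphs~\cite{Eppstein} and for finding overlapping clusters~\cite{CEVS,CVS}.
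In such applications one wants to reach a target class with few splits.
We consider the classes defined by one forbidden induced subgraph $H$.
The input of \textsc{$H$-Free Vertex Splitting} (\HVS) is a graph and an integer $k$, and the question is whether at most $k$ splits can turn the graph into one without an induced $H$.

For vertex deletion~\cite{LY} and for edge modification~\cite{ASS}, the complexity of the corresponding problem is known for every $H$.
Firbas and Sorge~\cite{FS} began the analogous classification for vertex splitting.
They proved that \HVS\ is \NP-complete for every biconnected $H$, and that it is polynomial-time solvable if $H$ has maximum degree at most one.
Apart from $P_3$, for which hardness is due to Firbas et al.~\cite{CVS}, graphs with cut vertices remained open, and Firbas and Sorge asked in particular about $P_4$ and the claw $K_{1,3}$.
Since then, Jana, Roy, and Sandeep~\cite{JRS} have proved \NP-completeness and lower bounds under the Exponential Time Hypothesis (ETH) for all paths $P_t$ with $t\ge4$.
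Abu-Khzam and Thoumi~\cite{AT} proved \NP-completeness for the stars $K_{1,m}$ with $m\ge3$ in the variant where $N(v_1)$ and $N(v_2)$ must be disjoint.

We complete the classification: \emph{\HVS\ is \NP-complete whenever $H$ has a vertex of degree at least two} (Theorem~\ref{thm:main}).
No connectivity assumption is needed.
In particular, the result covers every tree on at least three vertices, including the claw with unrestricted splits.
For the same graphs $H$, the problem has no subexponential-time algorithm under the ETH, and the minimum number of splits cannot be approximated arbitrarily well unless $\mathsf P=\NP$.
The proof has four steps.

First, we fix a common format for our reductions from \textsc{Vertex Cover} and show that it suffices to treat a largest component of $H$ (Section~\ref{sec:scheme}).

Second, we modify the edge-gadget construction of~\cite{FS}.
If $H$ has cut vertices, then new copies of $H$ can form from pieces of different gadgets.
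We prevent this by inserting \emph{all} edges between different gadgets.
The modified construction works unless $H$ is a \emph{near-join}, that is, becomes a join after deleting an independent set of at most two vertices (Section~\ref{sec:dense}).

Third, we handle the near-joins that contain a cycle (Section~\ref{sec:sparse}).
Their blocks are arranged simply enough for us to apply the method of~\cite{FS} to one largest block.

Finally, the remaining near-joins are stars with at most two further leaves attached (Section~\ref{sec:trees}).
For all but five of these trees we give one reduction, in which the copies of a single vertex select the vertex cover.
The five exceptions are hard on graphs of large girth.

\subsection{Preliminaries}

\subparagraph{Graphs}
All graphs are finite and simple.
A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$, and \emph{subcubic} if its maximum degree is at most three.
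A \emph{leaf} is a vertex of degree one.
A graph is \emph{biconnected} if it is connected, has at least three vertices, and has no cut vertex.
A \emph{block} is a maximal connected subgraph that has no cut vertex of its own.
The \emph{join} of two or more nonempty graphs arises from their disjoint union by adding all edges between different ones.
Thus a graph is a join if and only if its complement is disconnected.

We write $\tau(G)$ for the minimum size of a vertex cover of $G$.
For every $C\subseteq V(G)$ we have
\begin{equation}\label{eq:cover}
\tau(G)\le |C|+|E(G-C)|.
\end{equation}

\subparagraph{Splittings}
A \emph{splitting} of a graph $X$ is a graph $X'$ with a surjection $\pi\colon V(X')\to V(X)$ such that the images of the edges of $X'$ are exactly the edges of $X$.
Its \emph{cost} is $|V(X')|-|V(X)|$.
The graphs obtainable by $k$ successive splits are exactly the splittings of cost $k$.
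Indeed, a split turns a splitting into a splitting whose cost is larger by one.
Conversely, two vertices with the same image are nonadjacent, and merging them undoes a split.
We let $\sigma_H(X)$ be the minimum cost of an $H$-free splitting of $X$.

The vertices in $\pi^{-1}(v)$ are the \emph{descendants} of $v$.
If there is only one, then $v$ is \emph{unsplit} and we identify it with its descendant.
A splitting is \emph{disjoint} if every edge of $X$ has exactly one preimage.
We use the following facts throughout.
\begin{enumerate}
\item[(S1)] Descendants of one vertex, or of two nonadjacent vertices, are nonadjacent.
\item[(S2)] An unsplit vertex is adjacent to a descendant of each of its neighbors. Hence a set of unsplit vertices induces the same graph in $X'$ as in $X$.
\item[(S3)] In a disjoint splitting, paths and cycles are mapped to walks without repeated edges. Hence the girth does not decrease, and two descendants of one vertex have distance at least three.
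\item[(S4)] A disjoint splitting of $X$ with positive cost and without isolated vertices does not contain $X$ as a subgraph.
\end{enumerate}
The first three are immediate.
The last one is from~\cite{FS}: A copy of $X$ would use all edges of the splitting and therefore all of its vertices, of which there are more than $|V(X)|$.

\section{A Reduction Scheme and Disconnected Forbidden Subgraphs}\label{sec:scheme}

We first describe what each of our reductions has to achieve and derive the consequences once.
We then dispose of disconnected graphs $H$.
From now on $H$ is fixed, and hidden constants may depend on it.

\subsection{Encoding Vertex Cover}

We rely on two known results.

\begin{proposition}\label{prop:vc}
\begin{enumerate}
\item[(i)] For every fixed $g$, \textsc{Vertex Cover} on $n$-vertex subcubic graphs of girth at least $g$ is \NP-hard and, under the ETH, not solvable in time $2^{o(n)}$~\cite[Theorem~2.1]{Kom}.
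\item[(ii)] There is $\delta>0$ such that, unless $\mathsf P=\NP$, the value $\tau(G)$ cannot be approximated within a factor $1+\delta$ in polynomial time on cubic graphs~\cite{AK,CC}.
\end{enumerate}
\end{proposition}

\begin{definition}\label{def:encode}
A \emph{$g$-instance} is a nonempty subcubic graph of girth at least $g$ without isolated vertices.
The graph $H$ \emph{encodes vertex cover} if there are integers $g,d\ge1$ and a polynomial-time algorithm that maps each $g$-instance $G$ to a graph $X$ and an integer $c$ such that
\[
|V(X)|+|c|=O(|V(G)|)\qquad\text{and}\qquad \sigma_H(X)=c+\lceil\tau(G)/d\rceil .
\]
\end{definition}

\begin{lemma}\label{lem:consequences}
If $H$ encodes vertex cover, then \HVS\ is \NP-hard and, under the ETH, not solvable in time $2^{o(n+k)}$ on $n$-vertex graphs.
Moreover, there is $\varepsilon>0$ such that $\sigma_H$ has no polynomial-time $(1+\varepsilon)$-approximation unless $\mathsf P=\NP$.
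\end{lemma}
\begin{proof}
Let $(G,\ell)$ be an instance as in Proposition~\ref{prop:vc}(i).
We may assume that $G$ has no isolated vertices and that $\ell\le|V(G)|$.
By adding between $1$ and $d$ isolated edges and increasing $\ell$ accordingly, we ensure that $G$ is a $g$-instance and that $d$ divides $\ell$.
Then $\tau(G)\le\ell$ if and only if $\sigma_H(X)\le c+\ell/d$.
Both $|V(X)|$ and this budget are $O(|V(G)|)$, which gives the first two claims.

For the last claim, let $G_0$ be a cubic graph on $n$ vertices, so that $\tau(G_0)\ge n/2$.
Subdividing an edge twice increases $\tau$ by exactly one (see, e.g.,~\cite{FS}).
Subdividing every edge $2g$ times thus gives a $g$-instance $G$ with $\tau(G)=\tau(G_0)+g|E(G_0)|$.
The corresponding graph $X$ satisfies $\sigma_H(X)=O(n)$.
If $\sigma_H(X)\le s\le(1+\varepsilon)\sigma_H(X)$, then
\[
\tau(G_0)\le d(s-c)-g|E(G_0)|\le\tau(G_0)+d+O(\varepsilon n).
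\]
For small $\varepsilon$ and large $n$ the right-hand side is at most $(1+\delta)\tau(G_0)$, and Proposition~\ref{prop:vc}(ii) applies.
\end{proof}

\subsection{From a Largest Component to the Whole Graph}

If $H$ is disconnected, we add so many copies of the remaining components to the instance that one copy survives.
Some care is needed because these copies must not contain $H$ themselves.

\begin{lemma}\label{lem:component}
Let $H$ be disconnected and let $H_1$ be a component with the largest number of vertices.
If $H_1$ encodes vertex cover, then so does $H$.
\end{lemma}
\begin{proof}
Let $R=H-V(H_1)$, and let $t$ be the number of components of $H$ isomorphic to $H_1$.
Every induced $H_1$ in $R$ is a whole component, so $R$ contains exactly $t-1$ of them.
Let $X,c$ be the output of the reduction for $H_1$ on $G$, and put $N=|c|+|V(G)|+1>\sigma_{H_1}(X)$.
Let $J$ be the disjoint union of $N$ copies of $R$ if $t=1$, and their join if $t\ge2$.
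We show that the disjoint union $X+J$ satisfies $\sigma_H(X+J)=\sigma_{H_1}(X)$.

$(\le)\colon$ Let $X'$ be an $H_1$-free splitting of $X$.
In an induced $H$ of $X'+J$, all $t$ components isomorphic to $H_1$ lie in $J$.
They even lie in a single copy of $R$: For $t=1$ this holds because $H_1$ is connected, and for $t\ge2$ because a vertex set meeting two parts of a join induces a connected graph.
This is impossible, so $X'+J$ is $H$-free.

$(\ge)\colon$ An optimal splitting of $X+J$ has cost less than $N$ and hence leaves some copy of $R$ unsplit.
By (S1) and (S2), the descendants of $V(X)$ must induce an $H_1$-free graph.
\end{proof}

\section{Edge Gadgets in a Graph and in Its Complement}\label{sec:gadgets}

In this section $H$ is connected and has $h\ge3$ vertices, and $G$ is an $(h+1)$-instance.
In Section~\ref{sec:constr} we define a sparse and a dense construction.
Which of them we use depends on the following notion.

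\begin{definition}
The graph $H$ is a \emph{near-join} if it has a possibly empty independent set $Z$ with $|Z|\le2$ such that $H-Z$ is a join.
\end{definition}

\subsection{The Two Constructions}\label{sec:constr}

The sparse construction is that of Firbas and Sorge~\cite{FS}.
Fix distinct $a,b\in V(H)$ and partitions $N_H(a)=A_1\cup A_2$ and $N_H(b)=B_1\cup B_2$ into nonempty parts.
Orient $G$ arbitrarily.
Obtain $X$ by replacing each arc $e=uv$ with a copy $H_e$ of $H$ in which $a$ is identified with $u$ and $b$ with $v$.

For a vertex cover $S$ of $G$, obtain the disjoint splitting $X_S$ of $X$ by splitting each $v\in S$ into $v_1$ and $v_2$ as follows.
In each $H_e$ where $v$ plays the role of $a$, the edges from $a$ to $A_i$ are assigned to $v_i$.
Where it plays the role of $b$, the edges from $b$ to $B_i$ are assigned to $v_i$.
For $v\in V(G)$, let $D_v$ be its set of descendants; this is an independent set of size at most two.
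Let $H'_e$ be the subgraph of $X_S$ induced by the descendants of $V(H_e)$.
We call the graphs $H_e$ and $H'_e$ the \emph{gadgets} of $X$ and $X_S$, respectively.
As $S$ is a vertex cover, each $H'_e$ is a disjoint splitting of $H$ with positive cost and without isolated vertices.

For the dense construction, obtain $X^+$ from $X$, and $X_S^+$ from $X_S$, by adding an edge between every two vertices that do not lie in a common gadget.
The gadgets remain induced subgraphs, and $X_S^+$ is a splitting of $X^+$ of cost $|S|$.

Every $H$-free splitting of $X$ or $X^+$ splits a vertex in each gadget.
Replacing each split vertex of $V(H_e)\setminus V(G)$ by an endpoint of $e$ yields a vertex cover.
Therefore
\begin{equation}\label{eq:lower}
\sigma_H(X)\ge\tau(G)\qquad\text{and}\qquad\sigma_H(X^+)\ge\tau(G).
\end{equation}

For the converse we must control copies of $H$ that spread over several gadgets.
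The next lemma does so both for $X_S$ and for the complement of $X_S^+$.

\begin{lemma}\label{lem:local}
Let $Y$ be a graph on $V(X_S)$ such that the two ends of each edge lie in a common gadget.
Let $W$ be a set of at most $h$ vertices such that $Y[W]$ is connected.
Then $W$ is contained in one gadget, or $Y[W\setminus D_v]$ is disconnected for some $v\in V(G)$.
\end{lemma}
\begin{proof}
Subdivide each edge $e=uv$ of $G$ into a path $u,e,v$.
Define $\rho(x)=v$ for $x\in D_v$, and $\rho(x)=e$ for all other vertices $x$ of $H'_e$.
To an edge $xy$ of $Y[W]$ with both ends in $H'_e$, associate the subpath of $u,e,v$ between $\rho(x)$ and $\rho(y)$.
Let $T$ be the union of $\rho(W)$ and these paths.
Then $T$ is connected, and each vertex of $T$ outside $\rho(W)$ is a subdivision vertex of degree two in $T$.
In particular, $T$ contains at most $h$ vertices of $G$.
Since $G$ has girth greater than $h$, the graph $T$ is a tree.

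If no vertex of $G$ has degree at least two in $T$, then $T$ is contained in one path $u,e,v$, and so $W\subseteq V(H'_e)$.
Otherwise, let $v\in V(G)$ have degree at least two in $T$.
Each component of $T-v$ contains a leaf of $T$ and hence a vertex of $\rho(W)$.
The path associated with an edge of $Y[W\setminus D_v]$ avoids $v$.
Thus $Y[W\setminus D_v]$ is disconnected.
\end{proof}

\subsection{Forbidden Subgraphs That Are Not Near-Joins}\label{sec:dense}

Here the dense construction succeeds for every choice of $a$, $b$, and the partitions.

\begin{proposition}\label{prop:dense}
Every connected graph $H$ on at least three vertices that is not a near-join encodes vertex cover.
\end{proposition}
\begin{proof}
Stars are joins, so $H$ is not a star and has two vertices $a,b$ of degree at least two.
Choose the partitions arbitrarily.
By~\eqref{eq:lower}, it suffices to show that $X_S^+$ is $H$-free for every vertex cover $S$, for then $\sigma_H(X^+)=\tau(G)$.

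Suppose that $W$ induces $H$ in $X_S^+$, and let $Y$ be the complement of $X_S^+$.
Each edge of $Y$ has both ends in a common gadget, and $Y[W]$ is connected because $H$ is not a join.
By (S4), $W$ is not contained in a gadget.
By Lemma~\ref{lem:local}, some $Y[W\setminus D_v]$ is disconnected, that is, $X_S^+[W\setminus D_v]$ is a join.
But $W\cap D_v$ is an independent set of $X_S^+$ of size at most two.
So $H$ is a near-join, a contradiction.
\end{proof}

\subsection{Near-Joins That Contain a Cycle}\label{sec:sparse}

We begin with the block structure of near-joins.

\begin{lemma}\label{lem:blocks}
If a connected near-join $H$ has more than one biconnected block, then some vertex $w$ lies in all biconnected blocks and has distance at most two from every vertex.
\end{lemma}
\begin{proof}
Let $H-Z$ be a join with sides $P$ and $Q$.
Every vertex of $Z$ has a neighbor, and all its neighbors are in $P\cup Q$.
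If $|P|,|Q|\ge2$, then $H-Z$ is biconnected, and each vertex of $Z$ is a leaf or belongs to the block containing $H-Z$.
There would then be only one biconnected block.
So we may assume that $P=\{w\}$, and then $w$ has distance at most two from every vertex.
A block not containing $w$ contains at most one neighbor of $w$, hence at most one vertex outside $Z$.
As $Z$ is independent, such a block has no cycle.
\end{proof}

We now use the sparse construction to destroy one largest block in each gadget.
The block must not reappear across gadgets.
To this end we split along a separating pair whose vertices are as far apart as possible, which is an extremal form of the width-increasing argument in~\cite{FS}.

\begin{proposition}\label{prop:sparse}
Every connected near-join $H$ that contains a cycle encodes vertex cover.
\end{proposition}
\begin{proof}
Let $K$ be a block of $H$ with the largest number of edges; it is biconnected.
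Let $t$ be the number of blocks isomorphic to $K$.
If $t\ge2$, let $w$ be as in Lemma~\ref{lem:blocks}.
A \emph{separating pair} of $K$ is a pair of vertices whose deletion disconnects $K$.

\smallskip\emph{Choice of the splits.}
If some separating pair has distance at least three in $K$, let $\{a,b\}$ be one of maximum distance $\lambda$.
Pick a component $C$ of $K-\{a,b\}$, and put $A_1=N_H(a)\cap V(C)$ and $B_1=N_H(b)\cap V(C)$.
Otherwise, put $\lambda=2$ and take any distinct $a,b\in V(K)$, both different from $w$ if $t\ge2$.
Let $A_1$ and $B_1$ consist of one neighbor in $K$ of $a$ and of $b$, respectively.
In both cases, $A_2$ and $B_2$ consist of the remaining neighbors in $H$.

Since $K$ is biconnected, all four parts meet $V(K)$.
Every separating pair of $K$ has distance at most $\lambda$.
If $t\ge2$, then $w\notin\{a,b\}$; for $\lambda\ge3$ this holds because distances within a block agree with those in $H$.
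By~\eqref{eq:lower}, it remains to show that $X_S$ is $H$-free for every vertex cover $S$.

\smallskip\emph{For $v\in S$, the distance between $v_1$ and $v_2$ in $X_S$ exceeds $\lambda$.}
For $\lambda=2$ this is (S3).
Let $\lambda\ge3$, and consider a path from $v_1$ to $v_2$ whose first edge lies in $H'_e$, where $e$ has endpoints $v$ and $u$.
The path stays in this gadget until it ends or meets $D_u$.
If it meets $D_u$, then a proper initial segment maps to a walk between $a$ and $b$ in $H$, so the path is longer than $\lambda$.
Otherwise it maps to a cycle of $H$ through one of $a,b$, say $a$, that avoids the other.
On this cycle, $a$ has one neighbor in $A_1$ and one in $A_2$.
The cycle contains an edge of $K$ and therefore lies in $K$.
Deleting $a$ from it gives a path in $K-\{a,b\}$ that leaves $C$, which is impossible.

\smallskip\emph{Every subgraph $K^*\simeq K$ of $X_S$ lies in one gadget.}
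Otherwise, Lemma~\ref{lem:local} with $Y=X_S$ gives a vertex $v$ such that $K^*-D_v$ is disconnected.
As $K^*$ is biconnected, $D_v=\{v_1,v_2\}$ is a separating pair of $K^*$.
Its distance in $K^*$ exceeds $\lambda$, a contradiction.

\smallskip\emph{Counting the copies of $K$.}
Since $A_1,B_1\subseteq V(K)$, the gadget $H'_e$ arises from $H$ by replacing $K$ with a disjoint splitting $K'$, while each part of $H$ attached to a vertex of $K$ stays attached to a single vertex of $K'$.
Thus a biconnected subgraph of $H'_e$ lies in $K'$ or in one of the other blocks of $H$.
The splitting $K'$ has positive cost and no isolated vertices, so by (S4) it does not contain $K$.
By the choice of $K$, another block contains $K$ only if it is isomorphic to $K$.
Hence each gadget contains exactly $t-1$ subgraphs isomorphic to $K$.

If $t=1$, then $X_S$ contains no $K$ and so no $H$.
If $t\ge2$, then the other blocks isomorphic to $K$ meet $K$ only in $w$ and therefore avoid $a$ and $b$.
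Copies of $K$ in different gadgets are thus vertex-disjoint, and every vertex of $X_S$ lies in at most $t-1$ copies of $K$.
In $H$, however, $w$ lies in $t$ copies.
Again $X_S$ contains no $H$.
\end{proof}

\section{Stars and Other Shallow Trees}\label{sec:trees}

Among the connected graphs, only the trees that are near-joins are left.
Let $S_{i,j,\ell}$ be the tree formed by three paths of lengths $i,j,\ell$ with a common endpoint.
Let $T_6$ be the six-vertex tree with two adjacent vertices of degree three.
Call a tree \emph{wide} if it can be rooted so that its depth is at most two, the root has at least four children, and each of these has at most two children.

\begin{lemma}\label{lem:treelist}
A tree that is a near-join is a star, a wide tree, or one of $P_4$, $P_5$, $T_6$, $S_{1,1,2}$, $S_{1,2,2}$.
\end{lemma}
\begin{proof}
Let $H$ be the tree and let $Z$ witness that it is a near-join.
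A join without cycles is a star, so $H-Z$ is a star with some center $r$.
Each vertex of $Z$ is a leaf attached to this star.
Rooted at $r$, the tree $H$ thus has depth at most two and at most two vertices of depth two.
If there is no vertex of depth two, or if $r$ has degree one, then $H$ is a star.
Otherwise, $H$ is $P_4$, $P_5$, or $S_{1,1,2}$ if $r$ has degree two, it is $S_{1,1,2}$, $S_{1,2,2}$, or $T_6$ if $r$ has degree three, and it is wide if $r$ has larger degree.
\end{proof}

\subsection{Stars and Wide Trees}

An induced star survives unless its center is split, so edge gadgets are of no use for stars.
Instead, we introduce a vertex $z$ adjacent to representatives of all edges of $G$.
If $H=K_{1,m}$, then one descendant of $z$ can take over only a set of edges that is covered by $m-1$ vertices.
To construct solutions we use the correspondence between splittings and clique covers from~\cite{CVS}.

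\begin{proposition}\label{prop:stars}
Every star on at least three vertices and every wide tree encodes vertex cover.
\end{proposition}
\begin{proof}
Let $m\ge2$ be the degree of the center or root of $H$.
Put $d=m-1$ and $q=\lceil3/d\rceil$; for wide trees we have $q=1$.
Let $G$ be a $2m$-instance, and let $E_v$ be the set of edges incident with $v\in V(G)$.
The graph $X$ has vertex set $V(G)\cup E(G)\cup\{z\}$.
Its edges are those of the cliques $E_v\cup\{v\}$ for $v\in V(G)$, together with $ze$ for all $e\in E(G)$.
We claim that
\[
\sigma_H(X)=(q-1)|E(G)|-1+\lceil\tau(G)/d\rceil .
\]

$(\le)\colon$ Let $S$ be a minimum vertex cover.
Assign each edge of $G$ to one endpoint in $S$, and let $E'_v\subseteq E_v$ be the set of edges assigned to $v\in S$.
The cliques $E_v\cup\{v\}$ for $v\in V(G)$ and $E'_v\cup\{z\}$ for $v\in S$ cover all vertices and edges of $X$.
Their disjoint union is therefore a splitting of $X$.
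In it, each $v\in V(G)$ has one descendant, each $e\in E(G)$ has three, and $z$ has $\tau(G)$.
For each vertex of $X$, divide its descendants into as few groups of size at most $d$ as possible, and merge each group.
This gives a splitting of the claimed cost in which every neighborhood is a union of at most $d$ cliques.
It is $K_{1,m}$-free and hence $H$-free.

$(\ge)\colon$ Consider an $H$-free splitting, and let $z_1,\dots,z_t$ be the descendants of $z$.
If $H$ is a star, put $F=\varnothing$.
Otherwise, let $F$ be the set of those $e\in E(G)$ that are split.
Let $F_i$ be the set of all $e\in E(G)\setminus F$ with a descendant adjacent to $z_i$.

Suppose that $F_i$ contains a matching $e_1,\dots,e_m$ of $G$.
These vertices are pairwise nonadjacent in $X$, so suitable descendants of them form an induced $K_{1,m}$ with $z_i$.
If $H$ is a star, this is a contradiction.
Otherwise, each $e_j$ is unsplit and, by (S2), adjacent to a descendant of each of its two endpoints.
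By (S1), these $2m$ distinct descendants are nonadjacent to each other, to $z_i$, and to the other members of the matching.
We obtain an induced tree whose root has $m$ children with two children each.
It contains $H$ as an induced subgraph, again a contradiction.

Every cycle of $G$ contains a matching of size $m$.
So $F_i$ forms a forest with matching number at most $d$, and by K\H{o}nig's theorem it is covered by at most $d$ vertices.
Since $E(G)=F\cup F_1\cup\dots\cup F_t$, we get $\tau(G)\le|F|+td$ and thus $|F|+t\ge\lceil\tau(G)/d\rceil$.

If $H$ is not a star, then $q=1$ and the cost is at least $|F|+t-1$, as required.
If $H$ is a star, note that each $e=uv$ has the three pairwise nonadjacent neighbors $u,v,z$ in $X$.
A descendant of $e$ is adjacent to descendants of at most $d$ of them, so $e$ has at least $q$ descendants.
The cost is therefore at least $(q-1)|E(G)|+t-1$.
\end{proof}

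\subsection{The Five Remaining Trees}

On graphs of large girth we need not distinguish induced from arbitrary copies of a small tree.
Jana, Roy, and Sandeep~\cite{JRS} proved this for paths, and their argument carries over.
Call a splitting \emph{clean} if it is disjoint, has no isolated vertices, and does not contain $H$ as a subgraph.

\begin{lemma}\label{lem:clean}
Let $H$ be a tree of diameter two, three, or four, and let $X$ have girth at least six and no isolated vertices.
Then $\sigma_H(X)$ is the minimum cost of a clean splitting of $X$.
\end{lemma}
\begin{proof}
Clean splittings are $H$-free.
Conversely, given an $H$-free splitting $X'$, keep exactly one preimage of each edge and delete all isolated vertices.
The result $X''$ is a disjoint splitting of no larger cost.
Suppose that it contains a copy of $H$.
Each path in this copy has length at most four, so by (S3) and the girth assumption it maps onto an induced path of the same length in $X$.
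By (S1), the copy is then induced in $X'$, a contradiction.
\end{proof}

Hardness for $P_4$ and $P_5$ is due to~\cite{JRS}, by way of edge partitions into stars and double stars; star partitions also appear in~\cite{Gaikwad}.
We include short versions of these two cases because we need the exact formulas required by Definition~\ref{def:encode}.
For $S_{1,1,2}$ and $S_{1,2,2}$ we force one split per edge that burdens one of its endpoints, a principle also used in~\cite{AT}.

\begin{proposition}\label{prop:five}
Each of $P_4$, $P_5$, $T_6$, $S_{1,1,2}$, and $S_{1,2,2}$ encodes vertex cover.
\end{proposition}
\begin{proof}
Let $G$ be a $6$-instance.
Each graph $X$ below satisfies the assumptions of Lemma~\ref{lem:clean}, so we consider only clean splittings.
By (S3), they have girth at least six.
A clean splitting that is a forest with $p$ components has cost $|E(X)|-|V(X)|+p$.

\smallskip\emph{Case $H=P_4$}:
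Let $X=G$.
The components of a clean splitting are stars, and their centers map onto a vertex cover.
Conversely, a vertex cover $S$ gives a partition of $E(G)$ into at most $|S|$ stars, whose disjoint union is a clean splitting.
Hence $\sigma_H(X)=|E(G)|-|V(G)|+\tau(G)$.

\smallskip\emph{Case $H=P_5$}:
Obtain $X$ by replacing each edge $e=uv$ of $G$ with a path $u,x_{e,u},s_e,x_{e,v},v$ and attaching a leaf to $s_e$.
Let $\gamma$ be the minimum size of an edge dominating set of $X$, that is, of a set $D$ of edges such that every edge shares a vertex with a member of $D$.
Each component of a clean splitting is a tree of diameter at most three and thus has an edge meeting all its edges.
The images of these edges form an edge dominating set.
Conversely, given such a set $D$, assign each member of $D$ to itself and each other edge to a member that it meets.
This partitions $E(X)$ into $|D|$ trees of diameter at most three.
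Hence $\sigma_H(X)=|E(X)|-|V(X)|+\gamma$.

It remains to show that $\gamma=|E(G)|+\tau(G)$.
Given a vertex cover $S$, take one edge of $X$ at each vertex of $S$.
For each $e\in E(G)$, write $e=uv$ with $v\in S$ and also take $x_{e,u}s_e$.
These edges dominate $X$.
Conversely, let $D$ be an edge dominating set, and let $C$ be the set of vertices of $G$ incident with $D$.
Each edge of $X$ has exactly one end in $V(G)\cup\{s_e\mid e\in E(G)\}$.
Because of the attached leaf, $D$ has an edge at every $s_e$, and it has two such edges if $e$ has no endpoint in $C$.
By~\eqref{eq:cover}, $|D|\ge|E(G)|+\tau(G)$.

\smallskip\emph{Case $H=T_6$}:
Obtain $X$ by attaching leaves to the vertices of $G$ until all of them have degree three.
In a triangle-free subcubic graph, $T_6$ occurs as a subgraph if and only if two vertices of degree three are adjacent.
So the split vertices of $G$ must form a vertex cover, and it suffices to split each vertex of a vertex cover into descendants of degree one and two.
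Hence $\sigma_H(X)=\tau(G)$.

\smallskip\emph{Cases $H=S_{1,1,2}$ and $H=S_{1,2,2}$}:
Start with the graph of the previous case.
Subdivide each $e\in E(G)$ by a vertex $s_e$ and attach a pendant path $s_e,p_e,q_e$.
If $H=S_{1,2,2}$, also attach a pendant path $v,p_v,q_v$ to each $v\in V(G)$.
Call the result $X$.
We claim that $\sigma_H(X)=|E(G)|+\tau(G)$.

A graph of girth at least six contains no $S_{1,1,2}$ if and only if each vertex of degree at least three has only leaves as neighbors.
It contains no $S_{1,2,2}$ if and only if each such vertex has at most one neighbor that is not a leaf.

For the upper bound, split each vertex of a vertex cover $S$ into two vertices of degree at most two.
Split each $s_e$ into a leaf and a vertex of degree two, such that the leaf is adjacent to the endpoint of $e$ outside $S$ if there is one.
Now only the vertices $v\in V(G)\setminus S$ have degree at least three, and all their neighbors other than $p_v$ are leaves.

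For the lower bound with $H=S_{1,1,2}$, take a clean splitting and let $C$ be the set of split vertices of $G$.
For each edge $e$, at least one of $s_e,p_e$ is split.
If $e$ has no endpoint in $C$, then the descendants of $s_e$ adjacent to its endpoints are leaves, so $s_e$ has three descendants.
By~\eqref{eq:cover}, the cost is at least $|E(G)|+\tau(G)$.

For the lower bound with $H=S_{1,2,2}$, take a clean splitting and distribute its cost as follows.
A vertex of $X$ with $j$ descendants accounts for $j-1$ splits.
Charge the splits of $v$ and $p_v$ to $v\in V(G)$, and those of $s_e$ and $p_e$ to $e\in E(G)$.
For an endpoint $v$ of $e$, consider the unique preimage of the edge $vs_e$.
We call the pair $(v,e)$ \emph{vertex-loose} if the end descending from $v$ is a leaf, and \emph{edge-loose} if the end descending from $s_e$ is a leaf.
Let $\ell(v)\le3$ be the number of vertex-loose pairs at $v$.
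Recall that $v$ has degree four in $X$.
We move some charge and define a set $C\subseteq V(G)$ by three rules.
\begin{itemize}
\item If $v$ and $p_v$ are unsplit, then all pairs at $v$ are edge-loose. No charge is moved.
\item If $p_v$ is unsplit, $v$ has two descendants, and $\ell(v)\ge1$, then the descendants have degrees one and three, and the latter is adjacent to $p_v$. So exactly one pair $(v,e)$ is vertex-loose and all other pairs at $v$ are edge-loose. Move charge $1$ from $v$ to $e$.
\item In all other cases, put $v$ into $C$ and move charge $\frac12$ from $v$ to $e$ for each vertex-loose pair $(v,e)$.
\end{itemize}
Vertices outside $C$ keep a nonnegative charge.
Each $v\in C$ keeps charge at least one.
Indeed, if $v$ is unsplit, then $\ell(v)=0$ and $p_v$ is split.
If $v$ has two descendants, then either $\ell(v)=0$, or $\ell(v)=1$ and $p_v$ is split.
If $v$ has three or four descendants, then its initial charge is at least two or three and $\ell(v)$ is at most two or three, respectively.

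Each edge $e$ ends with charge at least one: If neither $s_e$ nor $p_e$ is split, then both pairs at $e$ are vertex-loose, and each contributes at least $\frac12$.
Now suppose that $e$ has no endpoint in $C$ and that $i$ of its two pairs are edge-loose.
Then $s_e$ has at least $i+1$ descendants, and each of the other $2-i$ pairs contributes $1$ by the second rule.
So $e$ ends with charge at least two.
The cost is thus at least $|E(G)|+|C|+|E(G-C)|$, and~\eqref{eq:cover} completes the proof.
\end{proof}

\section{The Dichotomy}

The preceding results combine as shown in Table~\ref{tab:cases}.

\begin{table}[ht]
\caption{The cases for a graph $H$ with a vertex of degree at least two.}\label{tab:cases}
\centering
\begin{tabular}{@{}ll@{}}\toprule
Graph $H$ & Proof\\\midrule
connected, not a near-join & Proposition~\ref{prop:dense}\\
connected near-join with a cycle & Proposition~\ref{prop:sparse}\\
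tree that is a near-join & Lemma~\ref{lem:treelist}, Propositions~\ref{prop:stars} and~\ref{prop:five}\\
disconnected & Lemma~\ref{lem:component} and the rows above\\\bottomrule
\end{tabular}
\end{table}

\begin{theorem}\label{thm:main}
Let $H$ be a graph.
If $H$ has maximum degree at most one, then \textsc{$H$-Free Vertex Splitting} is polynomial-time solvable.
Otherwise,
\begin{enumerate}
\item[(i)] it is \NP-complete,
\item[(ii)] under the ETH, it cannot be solved in time $2^{o(n+k)}$ on $n$-vertex graphs, and hence neither in time $2^{o(n)}$ nor in time $2^{o(k)}n^{O(1)}$, and
\item[(iii)] there is $\varepsilon>0$ such that the minimum number of splits has no polynomial-time $(1+\varepsilon)$-approximation unless $\mathsf P=\NP$.
\end{enumerate}
\end{theorem}
\begin{proof}
The tractable case is from~\cite{FS}.
Given an induced copy of $H$ and any splitting, pick one preimage of each edge of the copy and one descendant of each of its isolated vertices.
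By (S1), these induce $H$ again.
So it suffices to test whether the input graph is $H$-free.

Now let $H$ have a vertex of degree at least two.
Any graph $X$ can be turned into a disjoint union of edges and isolated vertices by at most $2|E(X)|$ splits.
Thus yes-instances have solutions of polynomial size, and the problem is in \NP.
A largest component of $H$ has at least three vertices, so it encodes vertex cover by one of the first three rows of Table~\ref{tab:cases}.
If $H$ is disconnected, Lemma~\ref{lem:component} transfers this property to $H$.
Lemma~\ref{lem:consequences} now yields all three claims.
\end{proof}

\section{Conclusion}

For a single forbidden induced subgraph, vertex splitting is tractable only when the subgraph cannot be destroyed at all (unless $\mathsf P=\NP$).
Three related classifications remain open.
The first concerns finite families of forbidden induced subgraphs, where nontrivial tractable cases such as $\{P_3,\overline{K_3}\}$ exist~\cite{FS}.
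The second concerns the variant that permits only disjoint splits; the solutions in Propositions~\ref{prop:dense} and~\ref{prop:stars} duplicate edges and do not apply there.
The third concerns excluding $H$ as a not necessarily induced subgraph, where passing to the complement is no longer possible.

\end{document}
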